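\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\Gu}{\mathcal G_{\rm univ}}
\newcommand{\bR}{\mathbf R}
\DeclareMathOperator{\BKR}{BKR}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
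\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\pr}{pr}

\title{Arinkin's sheaf and arbitrary elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Poincar\'e kernel of an elliptic surface lifts to its Hilbert schemes of points through the Bridgeland-King-Reid correspondence.
For an elliptic K3 surface with integral fibers, Bai proved that this lift is a limit of duals of Arinkin's sheaves along a general polarized deformation of the surface.
We extend this to every relatively minimal elliptic surface with a section, with no condition on the Kodaira dimension, the base curve or the singular fibers, and to every deformation of the underlying curves.
In fact both kernels are restrictions of one canonical sheaf, defined over the moduli stack of curves with planar singularities.

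The main step is a criterion: the lifted kernel follows a deformation of the Hilbert scheme fibration exactly when the principal polarization of the generic fiber does.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Poincar\'e sheaves}
We work over $\mathbb C$.
The Poincar\'e bundle on the square of the Jacobian of a smooth curve is the kernel of a derived autoequivalence \cite{mukai}.
This article compares two ways of extending such a kernel across singular fibers.

The first is due to Arinkin \cite{arinkin}.
For a family of integral curves with planar singularities, he extended the Poincar\'e bundle to a maximal Cohen-Macaulay sheaf $\cG_{\rm Arinkin}$ on the square of the compactified Jacobian, and proved that it still gives an equivalence.

The second starts from an elliptic surface $\pi:S\to\Sigma$.
Throughout, this means that $S$ and $\Sigma$ are smooth, connected and projective, that $\pi$ is relatively minimal, and that a section $s\subset S$ is fixed.
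The Poincar\'e kernel $\cP$ of $S$ lifts through the Bridgeland-King-Reid correspondence to a kernel
\[\cP^{[g]}\in\Coh(S^{[g]}\times_{\Sigma^{(g)}}S^{[g]}),\]
which Bai \cite{bai25,bai26} introduced and named the BKR congruence.
We recall it in \S\ref{s:bkr}.
The curves attached to the fibration $S^{[g]}\to\Sigma^{(g)}$ are the \emph{centipedes}
\[C_D=s+\pi^\ast D,\qquad D\in\Sigma^{(g)}.\]
All of them are reducible, and many are non-reduced.

Bai \cite[Theorem 1.1]{bai26} proved that $\cP^{[g]}$ is a specialization of $\cG_{\rm Arinkin}^\vee$ when $S$ is a K3 surface with integral fibers.
The specialization takes place along a one-parameter deformation of $(S,\cO(C_D))$ whose generic member has Picard rank one.
The proof relies on the semiregularity theorem and on the extended Mukai lattice of a hyper-K\"ahler variety.
If $S$ has Kodaira dimension one, neither this lattice nor such a degeneration is available: the elliptic fibration deforms with $S$, so the centipedes stay reducible.
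This leaves us with:
\begin{question}
Is the BKR congruence of every elliptic surface a limit of Arinkin's sheaves, and is the limit the same for every degeneration?
\end{question}

\subsection{One sheaf for Arinkin and BKR}\label{s:statement}
We answer both parts affirmatively by deforming the centipedes as abstract curves.

A \emph{planar curve} is a projective scheme $C$ with $h^0(\cO_C)=1$ which is \'etale locally an effective divisor on a smooth surface.
It may be reducible and non-reduced.
Planar curves form an open substack of the algebraic stack of curves \cite{stacks}, and we let $\fC$ be its smooth locus.
It contains all reduced planar curves.

Let $\fJ\to\fC$ be the relative moduli space of simple, purely one-dimensional sheaves $F$ which have the Hilbert polynomial of $\cO_C$ and satisfy $\Fitt_0(F)=0$.
The last condition is imposed on families.
It is closed, so $\fJ$ is a relative algebraic space by \cite[Theorem 7.4]{ak}.
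If $C$ lies on a smooth surface, the conditions say that $F$ has Fitting support $C$ and that $\chi(F)=\chi(\cO_C)$.
If $C$ is integral, the fiber of $\fJ$ is the usual degree-zero compactified Jacobian.

Let $j:U\hookrightarrow\fJ\times_\fC\fJ$ be the open set of pairs $(F,F')$ in which at least one sheaf is invertible.
It carries the line bundle $\cL$ with fibers
\[\det\bR\Gamma(F\otimes F')^{-1}\otimes\det\bR\Gamma(F)\otimes\det\bR\Gamma(F')\otimes\det\bR\Gamma(\cO_C)^{-1}.\]
We set
\[\Gu=j_\ast\cL.\]
Over integral curves this is $\cG_{\rm Arinkin}^\vee$, by \cite{arinkin}.
Near a non-reduced curve, the definition only gives a quasi-coherent sheaf, with no control on its restriction to a fiber.

Let $J$ be the Jacobian of $\Sigma$, and let $\cL_\Sigma$ be the bundle $\cL$ on $J\times J$.
Put
\[M=J\times S^{[g]},\qquad\cG_M=\cL_\Sigma\boxtimes\cP^{[g]}.\]
For $\Sigma=\mathbb P^1$ these are just $S^{[g]}$ and $\cP^{[g]}$.

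\begin{theorem}\label{thm:main}
Let $S\to\Sigma$ be any elliptic surface, and let $g\ge1$.
\begin{enumerate}
\item Every centipede $C_D$ belongs to $\fC$ and is a limit of smooth curves.
There is a natural open immersion $M\hookrightarrow\fJ\times_\fC\Sigma^{(g)}$ over $\Sigma^{(g)}$.
\item Let $\iota:M\times_{\Sigma^{(g)}}M\to\fJ\times_\fC\fJ$ be the induced map.
In a neighborhood of its image, $\Gu$ is coherent, maximal Cohen-Macaulay, and flat over $\fC$ and over both factors.
Moreover,
\[\iota^\ast\Gu\cong\cL_\Sigma\boxtimes\cP^{[g]}.\]
\item Consider a flat family of planar curves over a scheme $T$ of finite type, whose fiber at $t$ is $C_D$.
\'Etale locally around $t$, there is a unique open subspace $\bar J\subset\fJ_T$ which is proper over $T$ and has fiber $M_D$ at $t$.
It is flat over $T$, and the pullback of $\Gu$ induces an autoequivalence of $D^b\Coh(\bar J)$.
\end{enumerate}
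\end{theorem}

So the BKR congruence is the flat limit of $\cG_{\rm Arinkin}^\vee$ along every family of integral curves that degenerates to centipedes, up to the factor $\cL_\Sigma$.

For example, let $\Sigma=\mathbb P^1$ and let $f$ be a fiber.
The bundle $\cO(s+gf)$ has no higher cohomology, so its linear system follows any deformation of $(S,\cO(s+gf))$.
The theorem applies to the resulting family of curves.
For a K3 surface with integral fibers and a general one-parameter deformation, we get back \cite[Theorem 1.1]{bai26}.
For a rational elliptic surface, moving the nine base points gives the Du Val curves of \cite{abfs}.

Let us indicate what was known about $\Gu$ beyond integral curves.
Melo, Rapagnetta and Viviani \cite{mrv} proved the Cohen-Macaulay property and the equivalence for reduced curves.
For non-reduced spectral curves, Li \cite{li} constructed a Cohen-Macaulay extension over the generically regular locus, and for rank two Higgs bundles with a sufficiently positive twist.
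Theorem \ref{thm:main} allows components of any multiplicity, and sheaves which are not generically invertible along them.
It makes no claim about $\Gu$ outside a neighborhood of the image of $\iota$.

\subsection{A criterion for deforming the kernel}\label{s:criterion}
Theorem \ref{thm:main} rests on a statement in which no curves appear.
Let $B_0$ be a connected affine variety \'etale over $\Sigma^{(g)}$, and write $X_0,\cG_0$ for the base changes of $M,\cG_M$.
Let $V\subset B_0$ be a dense affine open set over which $\pi^\ast D$ is smooth.
Then $X_0|_V$ is an abelian scheme with a product principal polarization $\Theta$.

Suppose that $B_0$ is closed in a smooth connected variety $B$, and that $X\to B$ is a flat projective morphism restricting to $X_0$.
Let $B_k$ be the $k$-th infinitesimal neighborhood of $B_0$, and put $X_k=X\times_BB_k$.
A \emph{formal extension} of a sheaf is a compatible system of $B_k$-flat coherent extensions, one for each $k$.

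\begin{theorem}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}
\item $\cG_0$ has a formal extension to $(X_k\times_{B_k}X_k)_k$.
\item $\cG_0|_V$ has a formal extension.
\item $\Theta|_V$ has a formal extension to $(X_k|_V)_k$.
\end{enumerate}
\end{theorem}

In other words, the singular fibers impose no condition at all.
The proof in \S\ref{s:deform} first deforms the dual fibration, as a moduli space $Y$ of sheaves on $X$.
There is no evident reason for $Y$ to be isomorphic to $X$.
We get around this with a braid relation, which writes $\cG_0$ as the Fourier-Mukai conjugate of tensoring by a line bundle.
Such a conjugate is an autoequivalence of $X$ whatever $Y$ is.
All the obstructions that remain lie in a torsion-free module, so they are detected over $V$.

The ideas of passing to centipedes and of deforming $\cP^{[g]}$ are Bai's \cite{bai26}.
That an equivalence carries deformations of one side to deformations of the other is a familiar principle; see \cite{toda}.
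The braid relation goes back to Mukai \cite{mukai} for abelian varieties, and appears in \cite{bk} for irreducible curves of genus one.

\section{The BKR congruence and its braid relation}\label{s:bkr}
\subsection{The kernel on the surface}
Write $\omega_{S/\Sigma}=\pi^\ast\mathbb L$, so that $\cO_s(s)=s_\ast\mathbb L^{-1}$.
A sheaf or divisor is \emph{vertical} if it is supported on finitely many fibers.
In intersection numbers, a sheaf stands for its first Chern class.

By Zariski's lemma, a nonzero effective vertical divisor $K$ satisfies
\begin{equation}\label{eq:zariski}
\chi(\cO_K)=-K^2/2\ge0,
\end{equation}
with equality exactly when $K$ is a sum of fibers.
Hence, for any fiber $f$, every nonzero proper ideal of $\cO_f$ has $\chi\le-1$.
It follows that $H^1(\cO_f(s))=H^0(\cO_f(-s))^\vee=0$, and that $\bR\pi_\ast\cO(s)=\cO_\Sigma$.

Let $\cI_\Delta$ be the ideal of the diagonal in $S\times_\Sigma S$, and put
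\[\cP=\cI_\Delta\otimes(\cO(s)\boxtimes\cO(s))\otimes\mathbb L,\qquad\cF=\Phi_\cP.\]
The sheaf $\cP$ is symmetric, flat over both factors, and trivial along $s\times_\Sigma S$.
Its fiber at a point $x\in f$ is the pure sheaf $\cP_x=\cI_{x/f}(s)$.
In particular $\cP$ is maximal Cohen-Macaulay.

To handle reducible fibers we perturb the Euler characteristic.
Fix an ample divisor $H$ and an integer $N>g(H\cdot f)$.
For a vertical sheaf $K$, set
\[\theta(K)=\chi(K)+\epsilon\,\eta\cdot K,\qquad\epsilon=1/N,\quad\eta=H-(H\cdot f)s.\]
Call $K$ \emph{$\theta$-semistable} if $\theta(K)=0$ and $\theta\le0$ on its subsheaves.
These sheaves form an abelian category of finite length.
Its simple objects, the \emph{$\theta$-stable} sheaves, are those with $\theta<0$ on nonzero proper subsheaves.

\begin{lemma}[cf.~\cite{bridgeland98}]\label{lem:surface}
The sheaves $\cP_x$ are $\theta$-stable and pairwise non-isomorphic.
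The functor $\cF$ is an equivalence, with
\[\cF(\cO_s)=\cO_S,\qquad\cF(\cO_S)=s_\ast\mathbb L^{-1}[-1].\]
\end{lemma}
\begin{proof}
We have $\theta(\cP_x)=0$.
Let $K\subset\cP_x$ be nonzero and proper.
Then $K(-s)$ is a proper ideal of $\cO_f$, so $\chi(K)\le-1+s\cdot K\le0$.
If $\chi(K)<0$, then $\theta(K)<0$ by the choice of $N$.
If $\chi(K)=0$, then $s\cdot K=1$ and the cycle of $K$ is smaller than $f$, so $\eta\cdot K<0$.
This proves stability.
The space $\Hom(\cI_{x/f},\cO_f)=H^1(\cI_{x/f})^\vee$ is a line, so $\cP_x$ determines $x$.

Now $\cP_x\otimes\omega_S\cong\cP_x$ and $\chi(\cP_x,\cP_{x'})=0$.
By stability and Serre duality, all $\Ext^i(\cP_x,\cP_{x'})$ vanish for $x\ne x'$.
Bridgeland's criterion \cite[Theorem 1.1]{bridgeland99} shows that $\cF$ is an equivalence.
The first formula is the triviality of $\cP$ along the section.
The second follows from the triangle
\[\Phi_{\cI_\Delta}(E)\to\pi^\ast\bR\pi_\ast E\to E\]
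for $E=\cO(s)$.
\end{proof}

\begin{lemma}\label{lem:braid}
The kernel of $\cF^{-1}\circ(-\otimes\cO(s))\circ\cF$ is $\cI_\Delta[1]$.
\end{lemma}
\begin{proof}
Let $\mathcal K$ be the relative kernel of $\cF\circ\Phi_{\cI_\Delta[1]}$.
Convolve the triangle $\cO_{S\times_\Sigma S}\to\cO_\Delta\to\cI_\Delta[1]$ with $\cP$.
By the formula for $\cF(\cO_S)$, we get an exact sequence
\[0\to\cP\to\mathcal K\to\cO_{S\times_\Sigma s}\otimes\mathbb L^{-1}\to0.\]
The kernel $\cP\otimes\pr_2^\ast\cO(s)$ of $(-\otimes\cO(s))\circ\cF$ is an extension of the same two sheaves.
Neither extension splits, since the kernel of an equivalence is simple.
As $S\times_\Sigma s$ is a Cartier divisor with normal bundle $\mathbb L^{-1}$,
\[\Ext^1_{S\times_\Sigma S}(\cO_{S\times_\Sigma s}\otimes\mathbb L^{-1},\cP)=H^0(\cP|_{S\times_\Sigma s})=\mathbb C.\]
The two kernels are therefore isomorphic.
\end{proof}

\subsection{The kernel on the Hilbert scheme}
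Let $\tilde S_g$ be the isospectral Hilbert scheme, with its maps $q:\tilde S_g\to S^{[g]}$ and $p:\tilde S_g\to S^g$.
By \cite{haiman,bkr}, it is normal and Gorenstein, $q$ is finite and flat, and
\[\BKR=\bR p_\ast q^\ast:D^b\Coh(S^{[g]})\to D^b\Coh([S^g/\Sym_g])\]
is an equivalence.
Write $\BKR^\top=(q_\ast\mathbf Lp^\ast-)^{\Sym_g}$ for its transpose.

Let $\cO(-\delta)$ be the sign-isotypic summand of $q_\ast\cO$.
In codimension one, $q$ is ramified only along the fixed loci of transpositions, so $\omega_q\cong q^\ast\cO(\delta)\otimes\mathrm{sgn}$.
Computing the left adjoint of $\BKR$ gives Markman's formula (see \cite[Lemma 2.2]{bai26})
\begin{equation}\label{eq:inverse}
\BKR^{-1}=\cO(\delta)\otimes\BKR^\top(-\otimes\mathrm{sgn}).
\end{equation}

A kernel $\mathcal K$ on $S\times S$ gives an equivariant kernel $\mathcal K^{\boxtimes g}$, and this construction respects composition \cite{ploog}.
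The BKR congruence is the equivalence $\BKR^\top\circ\cF^{\boxtimes g}\circ\BKR$.
Its kernel is
\[\cP^{[g]}=\left((q\times q)_\ast\mathbf L(p\times p)^\ast\cP^{\boxtimes g}\right)^{\Sym_g}.\]

Let $h$ be the genus of $\Sigma$, and put $n=g+h$.
The fibration $\varpi:M\to\Sigma^{(g)}$ has the section $\xi=(0,s^{[g]})$.
Let $\Theta_S$ be the line bundle on $S^{[g]}$ obtained by descending $\cO(s)^{\boxtimes g}$ to $S^{(g)}$ and pulling back.
Choose a symmetric theta bundle $\Theta_J$ on $J$, and put $\Theta=\Theta_J\boxtimes\Theta_S$.

Part (2) of the next proposition is due to Bai \cite{bai25} when the fibers are integral.

\begin{proposition}\label{prop:package}
The following hold.
\begin{enumerate}
\item The map $\varpi$ is flat of relative dimension $n$, and $\omega_M$ is pulled back from $\Sigma^{(g)}$.
\item $\cG_M$ is a symmetric maximal Cohen-Macaulay sheaf on $M\times_{\Sigma^{(g)}}M$.
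It is flat over both factors and trivial along $\xi\times_{\Sigma^{(g)}}M$, and it induces an equivalence $\Phi$.
\item Where $\pi^\ast D$ is smooth, $\Theta$ is a principal polarization and $\cG_M$ is its normalized Poincar\'e bundle, given on fibers by $m^\ast\Theta\otimes(\Theta^{-1}\boxtimes\Theta^{-1})$.
\item The kernel of $\Phi^{-1}\circ(-\otimes\Theta)\circ\Phi$ is
\[\cG_M\otimes(A_1\boxtimes A_2)[n],\]
where $A_1,A_2\in\Pic(M)$ restrict to $\Theta^{-1}$ on the fibers in (3).
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The punctual Hilbert scheme of length $a$ has dimension $a-1$.
So the subschemes of length $g$ supported at $\ell$ points of a fixed curve form a family of dimension $\ell+(g-\ell)=g$.
Thus $\varpi$ is an equidimensional map of smooth varieties, and is flat.
The claim on $\omega_M$ holds because $\omega_S$ comes from $\Sigma$ and the Hilbert-Chow map is crepant.

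(2) We may ignore the factor $J$.
On $S\times S$, the sheaf $\cP$ has a locally free resolution of length one.
So $\mathbf L(p\times p)^\ast\cP^{\boxtimes g}$ is a complex of vector bundles in degrees $[-g,0]$ on a Cohen-Macaulay variety.
By (1), its support has codimension at least $g$.
The acyclicity lemma shows that it is a Cohen-Macaulay sheaf of codimension $g$.
It is scheme-theoretically supported on $\tilde S_g\times_{\Sigma^g}\tilde S_g$.
After finite pushforward and passage to invariants, $\cP^{[g]}$ is maximal Cohen-Macaulay on the fiber product.
Both projections are flat with smooth target, so $\cP^{[g]}$ is flat over both factors.
Symmetry is clear.

The scheme $q^{-1}(s^{[g]})$ is flat over $s^{[g]}$ and generically reduced.
It is therefore reduced, and $p$ maps it isomorphically onto $s^g$.
So the three functors send $\cO_{s^{[g]}}$ in turn to $\cO_{s^g}$, $\cO_{S^g}$ and $\cO_{S^{[g]}}$.
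This is the triviality along the section.

(3) Here the fiber is $J\times E_1\times\cdots\times E_g$, where the $E_i$ are the components of $\pi^\ast D$.
Both $\Theta$ and $\cG_M$ are external products, and the claim is classical on each factor.

(4) On $J$, the transform of $\Theta_J$ is $\Theta_J^{-1}$.
The kernel in question is then
\[d^\ast\Theta_J^{-1}[h]=\cL_\Sigma\otimes(\Theta_J^{-1}\boxtimes\Theta_J^{-1})[h],\]
where $d$ is the difference map.

On $S^{[g]}$, both $\BKR$ and $\BKR^\top$ intertwine $\Theta_S$ with $\cO(s)^{\boxtimes g}$.
By Lemma \ref{lem:braid}, the conjugate of $-\otimes\Theta_S$ is
\[\BKR^{-1}\circ\Phi_{(\cI_\Delta[1])^{\boxtimes g}}\circ\BKR.\]
The Koszul sign rule gives $(\cI_\Delta[1])^{\boxtimes g}=\cI_\Delta^{\boxtimes g}\otimes\mathrm{sgn}[g]$.
This sign cancels the one in \eqref{eq:inverse}, and we are left with
\[\cO(\delta)\otimes\left(\BKR^\top\circ\Phi_{\cI_\Delta^{\boxtimes g}}\circ\BKR\right)[g].\]
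Up to a line bundle from $\Sigma^{(g)}$, its kernel is $\cP^{[g]}\otimes(\Theta_S^{-1}\boxtimes\Theta_S^{-1}(\delta))[g]$.
Finally, $\cO(\delta)$ is trivial on the fibers in (3).
\end{proof}

\section{Deformation of the kernel}\label{s:deform}
In this section we prove Theorem \ref{thm:criterion}, keeping the notation of \S\ref{s:criterion}.
The section $\xi$ lies in the smooth locus of $X_0\to B_0$, and $B_0$ is affine.
So $\xi$ lifts to compatible sections $\xi_k$ of $X_k\to B_k$.
They make the $X_k|_V$ into abelian schemes.

\subsection{The dual fibration}
The following dimension count will be used twice.

\begin{lemma}\label{lem:smooth}
Let $B_0$ be a smooth connected closed subvariety of a smooth variety $B$, and let $Y$ be an algebraic space locally of finite type over $B$.
Let $Y_0\subset Y\times_BB_0$ be a smooth connected open subspace, flat over $B_0$.
If $Y\to B$ is smooth at one point of $Y_0$, then $Y$ is smooth over $\mathbb C$ and flat over $B$ at every point of $Y_0$.
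\end{lemma}
\begin{proof}
Let $c$ be the codimension of $B_0$.
At a general point of $Y_0$, the dimension of $Y$ is $\dim Y_0+c$.
By semicontinuity it is at least this at every point of $Y_0$.
But $Y_0$ is smooth and locally cut out by $c$ equations, so the tangent spaces of $Y$ there have dimension at most $\dim Y_0+c$.
Hence $Y$ is smooth of this dimension along $Y_0$.
Flatness follows from the dimension of the fibers.
\end{proof}

Write $\Spl(X/B)$ for the algebraic space of simple sheaves on the fibers \cite[Theorem 7.4]{ak}.

\begin{proposition}\label{prop:dual}
There are compatible flat deformations $Y_k\to B_k$ of $Y_0=X_0$, and a formal extension $\mathcal U_k\in\Coh(X_k\times_{B_k}Y_k)$ of $\cG_0$.
Over $V$, the scheme $Y_k$ is the dual abelian scheme of $X_k$.
\end{proposition}
\begin{proof}
The flat family $\cG_M$ defines a map
\[M\to\Spl(M/\Sigma^{(g)}),\qquad y\mapsto\cG_y=\Phi(\cO_y).\]
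We claim that it is an open immersion.
Since $\Phi$ is an equivalence, the map is injective and the composition
\[T_yM\to T_{\cG_y}\Spl(M/\Sigma^{(g)})\to\Ext^1_M(\cG_y,\cG_y)\]
is bijective.
The second arrow is injective.
Indeed, take a first-order deformation lying over a tangent vector $v$ of the base.
A function $a$ on the base which vanishes at $\varpi(y)$ acts on it as $v(a)$ times the nilpotent parameter.
If the deformation is trivial as a sheaf on $M$, then $v=0$, and it is trivial on the fiber too.
So our map is bijective on tangent spaces.
Its source is smooth, so it is \'etale, and the claim follows.

After base change, $Y_0$ is open in $\Spl(X/B)\times_BB_0$.
At the points of $Y_0|_V$, the space $\Spl(X/B)$ is the relative $\Pic^0$ of a smooth family of abelian varieties, and is smooth over $B$.
By Lemma \ref{lem:smooth}, it is flat over $B$ along all of $Y_0$.
Let $Y_k$ be the open subspace of $\Spl(X/B)\times_BB_k$ supported on $Y_0$.
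It is a scheme, being a thickening of one.

The product $X_0\times_{B_0}Y_0$ is smooth along $\xi\times_{B_0}Y_0$, so $\cG_0$ is invertible there.
We may thus rigidify the local universal sheaves along $\xi_k$.
They then have no automorphisms, and glue to the required $\mathcal U_k$.
\end{proof}

\subsection{Line bundles}
On an abelian scheme over an affine base, a fiberwise algebraically trivial line bundle extends over any nilpotent thickening of the abelian scheme.
This is the smoothness of $\Pic^0$, and we use it freely.

\begin{lemma}\label{lem:linebundles}
Let $(Z_k)_k$ be either $(X_k)_k$ or $(Y_k)_k$, and suppose that $\Theta|_V$ has a formal extension to $(Z_k|_V)_k$.
Let $A\in\Pic(X_0)$ be algebraically equivalent to a power $\Theta^a$ on the fibers over $V$.
Then $A$ has a formal extension to $(Z_k)_k$.
\end{lemma}
\begin{proof}
Suppose that $A_k$ has been constructed, and let $I$ be the ideal of $B_0$.
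The obstruction to the next step lies in
\[H^2(X_0,\cO_{X_0})\otimes_{\cO(B_0)}I^{k+1}/I^{k+2}.\]
Koll\'ar's theorem \cite[Theorem 2.1]{kollar86} says that the sheaves $R^i\varpi_\ast\omega_M$ are torsion-free.
By Proposition \ref{prop:package}(1), so is $R^2\varpi_\ast\cO_M$.
As $I^{k+1}/I^{k+2}$ is locally free, it is enough to see that the obstruction vanishes over $V$.
There $A_k$ is the product of $\Theta_k^a$ and a fiberwise algebraically trivial bundle, and both factors extend.
\end{proof}

\subsection{Proof of the criterion}
\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Clearly (1) implies (2).

Assume (2), and suppose that $\Theta|_V$ has been extended to $\Theta_k$.
Restrict the formal extension of $\cG_0|_V$ to the diagonal.
At order $k$, the result differs from $\Theta_k^2$ by a fiberwise algebraically trivial bundle.
So $\Theta_k^2$ extends to the next order.
The obstruction is additive and we are in characteristic zero, so $\Theta_k$ extends too.
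This gives (3).

Assume (3).
The extended polarizations give compatible isomorphisms $X_k|_V\cong Y_k|_V$.
By Proposition \ref{prop:package}(3), they reduce to the identification $X_0=Y_0$.
So Lemma \ref{lem:linebundles} applies to both systems.
It gives formal extensions $N_k\in\Pic(Y_k)$ of $\Theta$, and $A_{i,k}\in\Pic(X_k)$ of $A_i$.

The fibers of $\mathcal U_k$ over $B_k$ are maximal Cohen-Macaulay sheaves on Gorenstein schemes.
Hence $\mathcal U_k^\vee$ is $B_k$-flat, and its formation commutes with base change \cite[Theorem 1.10]{ak}.
Using the projections from $X_k\times_{B_k}Y_k\times_{B_k}X_k$, define
\[\mathcal K_k=\bR\pr_{13\ast}\left(\pr_{12}^\ast\mathcal U_k\otimes\pr_2^\ast N_k\otimes^{\mathbf L}\pr_{32}^\ast\mathcal U_k^\vee\right).\]
These are bounded above complexes with coherent cohomology on $X_k\times_{B_k}X_k$, and they are compatible under derived restriction.

By Grothendieck duality, $\Phi^{-1}$ has kernel $\cG_M^\vee\otimes\omega_{\varpi}[n]$.
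So Proposition \ref{prop:package}(4) gives
\[\mathcal K_0\cong\cG_0\otimes(A_1\boxtimes A_2),\]
once we absorb into $A_2$ the bundle $\omega_\varpi^{-1}$, which comes from the base.
This is a sheaf flat over $B_0$.
A bounded above complex with coherent cohomology whose derived restrictions to all fibers are sheaves is itself a flat sheaf (see \cite[Lemma 4.3]{bridgeland99}).
Thus each $\mathcal K_k$ is a $B_k$-flat sheaf, and
\[\cG_k=\mathcal K_k\otimes(A_{1,k}\boxtimes A_{2,k})^{-1}\]
is a formal extension of $\cG_0$.
\end{proof}

\begin{remark}
Nothing about Hilbert schemes was used beyond Proposition \ref{prop:package}.
The criterion holds for any abelian fibration of smooth projective varieties that has the four properties listed there.
\end{remark}

\section{The centipede deformation}\label{s:centipede}
\subsection{The Hilbert scheme as a compactified Jacobian}
We need Yoshioka's isomorphism \cite[Theorem 3.15]{yoshioka} with its scheme structure, for any base curve and any singular fibers.
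We give a proof in this generality.

For a pure one-dimensional sheaf $F$ on $S$, write $F^\dagger=\mathcal Ext^1(F,\cO_S)$.
This duality exchanges saturated subsheaves with pure quotients.
It preserves the Fitting support, and changes the sign of $\chi$ on vertical sheaves.

\begin{definition}
Let $F$ be a pure sheaf with Fitting support $C_D$ and $\chi(F)=\chi(\cO_{C_D})=1-n$.
We call $F$ \emph{admissible} if $\theta\le0$ on the vertical subsheaves of $F^\dagger$, and $\theta>0$ on its nonzero vertical quotients.
\end{definition}
It suffices to test saturated subsheaves and pure quotients.

\begin{lemma}\label{lem:stable}
There are an integer $r$ and an ample divisor $H'$ such that, for $F$ as above, the following are equivalent: $F$ is admissible; $F(rH)$ is $H'$-stable; $F(rH)$ is $H'$-semistable.
Moreover, $\cO_{C_D}$ is admissible.
\end{lemma}
\begin{proof}
Put $\vartheta=\epsilon^2H-\epsilon\eta+cf$, where $c\in\mathbb Q$ is chosen so that $\chi(F)+\vartheta\cdot C_D=0$.
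Take $r$ such that $rH-\vartheta$ is ample, and let $H'$ be an integral multiple of this class.
Then $F(rH)$ is stable if and only if $\chi(K)+\vartheta\cdot K<0$ for every nonzero proper saturated $K\subset F$.
The weak inequality gives semistability.

Since $s$ has multiplicity one in $C_D$, either $K$ or $F/K$ is vertical.
The dual $Q$ of this vertical sheaf is, respectively, a quotient or a subsheaf of $F^\dagger$.
The inequality reads $\theta(Q)>\epsilon^2H\cdot Q$ in the first case, and $\theta(Q)<\epsilon^2H\cdot Q$ in the second.
Now $\theta(Q)\in\epsilon\mathbb Z$ and $0<\epsilon^2H\cdot Q<\epsilon$, which gives the equivalences.

The dual of $\cO_{C_D}$ is $\cO_{C_D}(C_D)$.
Its saturated vertical subsheaves are the $\cO_K(K)$, and its pure vertical quotients are the $\cO_K(C_D)$, for divisors $0<K\le\pi^\ast D$.
Their Euler characteristics are $K^2/2$ and $-K^2/2+s\cdot K$.
We conclude by \eqref{eq:zariski}, since $|\epsilon\eta\cdot K|<1$ and $\eta\cdot f=0$.
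\end{proof}

In particular $h^0(\cO_{C_D})=1$, so $C_D$ is a planar curve.

\begin{lemma}\label{lem:unobstructed}
Every centipede $C=C_D$ belongs to $\fC$.
\end{lemma}
\begin{proof}
As $C$ is a local complete intersection curve, its obstructions lie in $H^1(T^1_C)$, where $T^1_C$ is the cokernel of $T_S|_C\to\cO_C(C)$.
This sheaf vanishes at the generic point of $s$, so $T^1_C\to T^1_C|_{\pi^\ast D}$ has a kernel of finite length.
Therefore $H^1(T_C^1)$ is a quotient of $H^1(\cO_{\pi^\ast D}(C))$.
The latter vanishes, because $\cO_{\pi^\ast D}(C)$ is an iterated extension of sheaves $\cO_f(s)$.
\end{proof}

Let $\fJ^{\rm adm}\subset\fJ\times_\fC\Sigma^{(g)}$ be the open subspace of admissible sheaves.

\begin{proposition}\label{prop:yoshioka}
There is an isomorphism $M\to\fJ^{\rm adm}$ over $\Sigma^{(g)}$, given by
\[(\alpha,Z)\mapsto\left(\cF(\cI_Z\otimes\pi^\ast A)[1]\right)^\dagger,\qquad A=\alpha^{-1}(D),\quad D=\pi_\ast[Z].\]
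Suppose that $\pi^\ast D=E_1+\cdots+E_g$ is smooth, and that $Z=\{x_1,\ldots,x_g\}$ with $x_i\in E_i$.
Then the image is the line bundle which restricts to $\alpha$ on $s$ and to $\cO(x_i-0_{E_i})$ on $E_i$.
The section $\xi$ is sent to $D\mapsto\cO_{C_D}$.
\end{proposition}
For a K3 surface, this is the identification used in \cite[Theorem 3.1]{bai26}.
\begin{proof}
Put $E=\cI_Z\otimes\pi^\ast A$ and $G=\cF(E)[1]$.
Lemma \ref{lem:surface} gives an exact sequence of sheaves
\begin{equation}\label{eq:G}
0\to W\to G\to s_\ast(A\otimes\mathbb L^{-1})\to0,
\end{equation}
where $W=\cF(\cO_Z)$ is an iterated extension of sheaves $\cP_x$.
So $G$ is pure with Fitting support $C_D$, and $\chi(G^\dagger)=1-n$.

A vertical subsheaf of $G$ lies in $W$, and so has $\theta\le0$.
If $Q\ne0$ is a vertical quotient, the image of $W$ has finite colength in $Q$.
So $\theta(Q)\ge0$, and equality forces $Q$ to be a $\theta$-semistable quotient of $W$.
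In that case $G$ would surject onto some $\cP_x$, whereas $\Hom(G,\cP_x)=\Hom(E[1],\cO_x)=0$.
Thus $G^\dagger$ is admissible.
The construction gives a flat family over the reduced scheme $M$, whose Fitting support can be checked on points.
We obtain a morphism $\varphi:M\to\fJ^{\rm adm}$.

Conversely, let $F$ be admissible, and put $G=F^\dagger$ and $E=\cF^{-1}(G)[-1]$.
Then
\[\Hom(E,\cO_x[i])=\Ext^{i+1}(G,\cP_x).\]
Admissibility gives $\Hom(G,\cP_x)=0$.
Also $\Ext^2(G,\cP_x)=\Hom(\cP_x,G)^\vee$ is nonzero for at most $g$ points $x$.
Indeed, take nonzero maps $\cP_{x_i}\to G$ for distinct points $x_i$.
The image of their sum has $\theta\le0$, so the kernel is $\theta$-semistable.
It is then a sum of some of the $\cP_{x_i}$, hence zero, and the bound follows from the support of $G$.

So $E$ is locally a complex of vector bundles in degrees $-1,0$, whose differential is fiberwise injective outside a finite set.
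It is therefore a torsion-free sheaf.
Its Chern character is determined by that of $G$, so it agrees with the one in the first paragraph.
Thus $E=\cI_Z\otimes L$, where $Z$ has length $g$ and $L$ is numerically equivalent to $gf$.
Over $\Sigma\setminus D$, the sheaf $G$ is a line bundle on $s$.
So $Z$ lies over $D$, and $L$ is trivial on the generic fiber.
By Zariski's lemma, $L$ is pulled back from $\Sigma$.

Now apply the same construction to a family of admissible sheaves over a possibly non-reduced scheme $T$.
We get a flat family of rank one torsion-free sheaves.
It has the form $\cI_{\mathcal Z}\otimes L$ with $\mathcal Z$ flat over $T$ and $L$ invertible \cite[Lemma 6.13]{kollar90}.
We have seen that $L$ is trivial on the fibers of $S_T\to\Sigma_T$.
Hence $\cF(L)[1]$ is flat over $\Sigma_T$ with fibers of length one; that is, it is a line bundle on a section.
This section equals $s$ over the schematically dense open set $\Sigma_T\setminus D_T$, and so everywhere.
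It follows that $L=\pi^\ast A$.

The pair $(A,\mathcal Z)$ defines a morphism $\psi:\fJ^{\rm adm}\to\Pic^g(\Sigma)\times S^{[g]}\cong M$ with $\psi\varphi=\mathrm{id}$.
It is a monomorphism, since $(A,\mathcal Z)$ recovers the family of sheaves, whose Fitting support recovers $D_T$.
So $\varphi$ is an isomorphism.

If $\pi^\ast D$ is smooth, the dual of \eqref{eq:G} is
\[0\to s_\ast\alpha(-D)\to F\to\bigoplus_i\cO_{E_i}(x_i-0_{E_i})\to0.\]
A simple sheaf is invertible at a separating node, which gives the stated description.
In particular $\xi$ agrees generically with the section $D\mapsto\cO_{C_D}$.
As $M$ is separated, the two sections coincide.
\end{proof}

\subsection{A versal family}
Fix $D\in\Sigma^{(g)}$.

\begin{proposition}\label{prop:versal}
There are a smooth connected affine variety $B$ and a smooth map $B\to\fC$, with family of curves $\mathcal C\to B$, such that:
\begin{enumerate}
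\item $B$ contains, as a closed subvariety, a connected \'etale neighborhood $(B_0,b)$ of $D$, over which $\mathcal C$ is the family of centipedes;
\item there is an open subspace $X\subset\fJ_B$ with $X|_{B_0}=X_0$, which is smooth, is flat and projective over $B$, and contains the section $\xi$ given by $\cO_{\mathcal C}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Line bundles on curves are unobstructed.
So there is a smooth chart $B'\to\fC$ at $C_D$ over which $H$ and $H'$ extend to relatively ample bundles, and which is also a smooth chart for the stack of curves with two line bundles.
Lift the family of centipedes, with its two bundles, to a map $B_0\to B'$ on an \'etale neighborhood of $D$.
Embed $B_0$ in $B=B'\times B_0$ as the graph.
From now on we shrink $B$ around $b$ without comment.

Consider the $H'$-semistable sheaves on the fibers of $\mathcal C\to B$ with the Hilbert polynomial of $\cO(rH)$.
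By \cite[Theorem 1.21]{simpson}, they have a moduli space which is a GIT quotient, projective over $B$, and whose stable locus is open in $\Spl(\mathcal C/B)$.
The condition $\Fitt_0=0$ is closed and invariant, so it defines a closed subscheme of this quotient.
By Lemma \ref{lem:stable}, this subscheme has no strictly semistable point over $B_0$, hence none over $B$.
Twisting by $-rH$ identifies it with an open subspace $X\subset\fJ_B$ containing $\xi$.

Proposition \ref{prop:yoshioka} gives $X|_{B_0}=X_0$ as schemes.
The map $X\to B$ is smooth at line bundles, so Lemma \ref{lem:smooth} applies.
By properness, $X$ is smooth and flat over a neighborhood of $b$.
\end{proof}

Non-reduced centipedes can occur in codimension one in $B_0$.
It is important that this no longer happens in $B$.

\begin{lemma}\label{lem:codim}
After shrinking $B$ around $b$, the general curve is smooth, and outside a closed subset of codimension at least two every curve is smooth or has a single node.
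\end{lemma}
\begin{proof}
A general centipede is reduced.
On the dense open set of reduced curves, both claims are standard properties of versal deformations of plane curve singularities \cite{dh}.
It remains to show that the non-reduced curves do not fill a divisor.

The total space $\mathcal C|_{B_0}$ is \'etale over the union of $s\times\Sigma^{(g)}$ and $S\times\Sigma^{(g-1)}$.
These two varieties are smooth, and their intersection is finite over $\Sigma^{(g)}$.
Since $\mathcal C|_{B_0}$ is cut out by a regular sequence, $\mathcal C$ is smooth wherever $\mathcal C|_{B_0}$ is.
We may therefore assume that the singular locus of $\mathcal C$ is finite over $B$.
We may also assume that every fiber has a smooth point.

Suppose that the curves over a prime divisor $B'\subset B$ are non-reduced.
Let $w\in B'$ be general, and let $C$ be the curve over it.
Formally at a point of $C$, write the equation of $\mathcal C|_{B'}$ in $\mathbb A^2\times B'$ as
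\[\phi=\prod_{a\ge1}\phi_a^a,\qquad\text{with }\rho=\prod_a\phi_a\text{ squarefree},\]
and put $e=\phi/\rho$.
As $w$ is general, $\rho$ remains squarefree on the fiber over $w$.
For any vector field $\partial$ on $\mathbb A^2\times B'$, we have
\begin{equation}\label{eq:derivative}
\partial\phi=e\sum_aa\,\frac{\rho}{\phi_a}\,\partial\phi_a.
\end{equation}

Locally $T^1_C=\cO/(\phi,\partial_{z_1}\phi,\partial_{z_2}\phi)$, where $z_1,z_2$ are the coordinates on $\mathbb A^2$.
Consider the subsheaf $\mathcal N=eT^1_C$.
It is defined globally, because $e$ generates the annihilator of the nilradical of $\cO_C$.
It vanishes at the smooth points of $C_{\rm red}$, so it has finite length.

The curve $C$ is connected and has both reduced and non-reduced components.
So two components of different multiplicities meet at some point $x$.
There, every $\rho/\phi_a$ lies in $\mathfrak m_x$.
By \eqref{eq:derivative}, $\mathcal N_x\ne0$, and the Kodaira-Spencer map sends $T_wB'$ into the first term of
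\[H^0(\mathfrak m_x\mathcal N)\subsetneq H^0(\mathcal N)\subset H^0(T^1_C).\]
But $T_wB\to H^0(T^1_C)$ is surjective, as $B\to\fC$ is smooth, and $T_wB'$ is a hyperplane.
This forces $H^0(\mathcal N)=H^0(T^1_C)$.
So all first derivatives of the equation of $\mathcal C$, including those along $B$, are divisible by $e$ on the fiber over $w$.
Then $\mathcal C$ is singular along the non-reduced components of $C$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:codim}
Over the points of $B$ of codimension at most one, the fibers of $X$ are geometrically integral.
The complement of $U$ in $X\times_BX$ has codimension at least two.
\end{corollary}
\begin{proof}
The generic fiber of $X$ is a Jacobian, so all fibers are geometrically connected.
Each is open and proper in the corresponding fiber of $\fJ$.
For an irreducible curve with one node, that fiber of $\fJ$ is integral and projective.
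For a reducible curve with one node, it is a disjoint union of abelian varieties.
This gives the first claim.
Line bundles are dense in these fibers and fill the generic one, so the second claim follows from flatness.
\end{proof}

Lemmas \ref{lem:unobstructed} and \ref{lem:codim}, together with Proposition \ref{prop:yoshioka}, prove Theorem \ref{thm:main}(1).

\section{Identification with the universal sheaf}\label{s:comparison}
We keep the family $X\to B$ of Proposition \ref{prop:versal}.
Write $\cG$ for the pullback of $\Gu$ to $X\times_BX$.
By flat base change $\cG=j_\ast\cL$.
This sheaf is coherent by Corollary \ref{cor:codim}, since $X\times_BX$ is Cohen-Macaulay.

\subsection{The limit of Arinkin's sheaf}
We compare the kernels first on curves of compact type, and then along divisors.
This follows the order of the argument in \cite[\S4]{bai26}.

\begin{lemma}\label{lem:generic}
Over $V$, we have $\cG_0\cong\cL$.
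\end{lemma}
\begin{proof}
These centipedes have compact type.
By additivity of the determinant of cohomology, $\cL$ is the external product of the corresponding bundles for the components.
The component $s$ gives $\cL_\Sigma$.
An elliptic component $E$, identified with its Jacobian by $x\mapsto\cO(x-0)$, gives $\cO(-\Delta+0\times E+E\times0)$, which is the restriction of $\cP$.
By Proposition \ref{prop:yoshioka}, the two bundles agree on fibers.
Both are trivial along the zero sections, so they agree over $V$.
\end{proof}

Let $R=\hat\cO_{B,b}$ and $R_0=\hat\cO_{B_0,b}$.

\begin{proposition}\label{prop:complete}
The sheaf $\cG_R$ is maximal Cohen-Macaulay, and its restriction over $R_0$ is isomorphic to $(\cG_0)_{R_0}$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:generic}, $\cL$ gives a formal extension of $\cG_0|_V$.
Theorem \ref{thm:criterion} then provides a formal extension of $\cG_0$.
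By Grothendieck's existence theorem, we get a coherent sheaf $\mathcal E$ on $X_R\times_RX_R$ which is flat over $R$ and restricts to $(\cG_0)_{R_0}$.
It is maximal Cohen-Macaulay, since its closed fiber is.
By Corollary \ref{cor:codim}, $\mathcal E=j_\ast(\mathcal E|_{U_R})$.

The scheme $U_R$ is irreducible, and it is regular because it is covered by two open sets that are smooth over $X_R$.
So $\mathcal E|_{U_R}$ is locally free, of the same rank one as $\cG_0$.
Twist $\mathcal E$ by line bundles from the two factors so that it is trivial along both zero sections.
This does not change its restriction over $R_0$.
It now suffices to show that $\mathcal E|_{U_R}\cong\cL$.

Let $\Omega\subset\Spec R$ be the open set over which $X_R$ consists of line bundles.
It is connected and contains the generic point of $\Spec R_0$, and $X_\Omega$ is an abelian scheme.
The normalized bundles $\mathcal E$ and $\cL$ define two homomorphisms from $X_\Omega$ to its dual.
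They agree at the generic point of $\Spec R_0$, by Lemma \ref{lem:generic}.
By rigidity they agree over $\Omega$.

So $\mathcal E\otimes\cL^{-1}$ is represented on $U_R$ by a divisor that does not dominate $\Spec R$.
By flatness and Corollary \ref{cor:codim}, such a divisor is pulled back from $\Spec R$.
It is principal, because $R$ is factorial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By Proposition \ref{prop:complete}, $\cG$ is maximal Cohen-Macaulay after shrinking $B$.
Since $X$ is smooth and flat over $B$, the sheaf $\cG$ is flat over both factors and over $B$.
These properties descend along the smooth map $X\times_BX\to\fJ\times_\fC\fJ$.
As $D$ was arbitrary, this proves the first assertion.

The same proposition shows that $\iota^\ast\Gu$ and $\cG_M$ are isomorphic over the completed local ring at each closed point of $\Sigma^{(g)}$.
The direct image of $\mathcal End(\cG_M)$ on $\Sigma^{(g)}$ is a coherent torsion-free algebra of rank one, so it is the structure sheaf.
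Hence the direct image of $\mathcal Hom(\cG_M,\iota^\ast\Gu)$ is a line bundle $A$, and evaluation gives
\[\cG_M\otimes A\cong\iota^\ast\Gu.\]
Restricting to the section $(\xi,\xi)$ shows that $A$ is trivial.
\end{proof}

\subsection{Autoduality in families}
\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
We first work over $B$.
The sheaves $\cG$ and $\cG^\vee$ are maximal Cohen-Macaulay, hence flat over both factors.
So the convolution
\[\mathcal Q=\bR\pr_{13\ast}(\pr_{12}^\ast\cG\otimes\pr_{23}^\ast\cG^\vee)[n]\]
is bounded, and its formation commutes with base change on $B$.

Over $B_0$, the complex $\mathcal Q$ is a line bundle on the diagonal, because $\Phi$ is an equivalence.
After shrinking $B$, it is therefore a $B$-flat sheaf whose support is finite over the first factor.
Its direct image on that factor is $B$-flat and invertible on $X_b$, so we may assume that it is invertible.
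Then $\mathcal Q$ is a line bundle on the graph of a $B$-morphism $X\to X$.
This morphism is the identity on the generic fiber by Mukai's theorem, hence everywhere.
Since $\cG$ is symmetric, the convolution in the other order is also a line bundle on the diagonal.

Now take a family over $T$ as in the theorem.
As $B\to\fC$ is smooth, the family is pulled back from $B$ on an \'etale neighborhood of $t$, with $t$ mapping to $b$.
Put $\bar J=X_T$.
It is flat and projective over $T$.
Two open subspaces of $\fJ_T$ which are proper over $T$ and have the same fiber at $t$ coincide near $t$, which gives uniqueness.

By flatness, the pullbacks of $\cG$ and $\cG^\vee[n]$ define endofunctors of $D^b\Coh(\bar J)$.
We have just seen that both of their compositions are tensor products with line bundles.
So both functors are equivalences.
\end{proof}

\end{document}
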